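\documentclass[a4paper,aps,11pt,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Stable Toroidal Spiral Nambu-Goto Strings around Black Holes\\ in Seven and More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed Nambu-Goto test strings which are stationary around a black hole and linearly stable against all perturbations. They are toroidal spirals whose center of mass orbits the hole, and they exist around every Myers-Perry black hole in $D\geq7$ dimensions. We also prove that every stationary toroidal spiral around a non-rotating black hole in $D=5$ or $6$ is unstable, whatever its radius and winding numbers. Stable toroidal spirals around the Schwarzschild-Tangherlini black hole therefore exist if and only if $D\geq7$.
\end{abstract}

\maketitle

Black holes in more than four dimensions differ from four-dimensional ones in many respects (see \cite{Review} for a review). One basic difference concerns their ability to keep matter in orbit. The Schwarzschild-Tangherlini metric has no stable circular geodesic in $D\geq5$ dimensions \cite{Tangherlini}. In the rotating Myers-Perry metric \cite{MP}, stable bound geodesics have been found in special circumstances, such as $D=6$ with a large spin \cite{Igata6D}.

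A string offers another possibility, because its tension can balance the centrifugal force. Stationary loops which coil around a torus are known in flat spacetime \cite{BEI,IIN}. Igata and Ishihara \cite{II} showed that such {\sl toroidal spirals} also exist around five-dimensional black holes, at local minima of an effective potential, and that there are innermost ones. They went on to integrate the motion of the {\sl Hopf loops}, the spirals with equal winding numbers \cite{II2}.

The effective potential controls only the perturbations which respect the symmetry of the spiral. Hasegawa and Ida \cite{HI} examined general perturbations of the Hopf loop in the five-dimensional Schwarzschild metric and proved that it is unstable at every radius. Perturbations of related loops have been studied in anti-de Sitter backgrounds \cite{FT,AMY}, and for elastic strings in four dimensions \cite{NQV}. To our knowledge, no closed Nambu-Goto string has been shown to be stable outside an asymptotically flat vacuum black hole.

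In this article we prove two statements.
\begin{itemize}
\item[(A)] Around any Myers-Perry black hole in $D\geq7$, with any mass and spins, there are linearly stable stationary toroidal spirals of every sufficiently large size.
\item[(B)] Around the Schwarzschild-Tangherlini black hole in $D=5$ or $6$, every stationary toroidal spiral has an exponentially growing mode.
\end{itemize}
Statement (B) extends the theorem of \cite{HI} to all winding numbers and to $D=6$.

By a stationary toroidal spiral we mean a closed string whose worldsheet is an orbit of two commuting Killing vectors, one of which is a rotation. We call it linearly stable if every normal perturbation $\Phi$ obeying the linearized Nambu-Goto equation has the form $\Phi_b+\tau\Phi_r$, where $\tau$ is the worldsheet time. Here $(\Phi_b,\dot\Phi_b)$ stays bounded in $H^1\times L^2$ for all $\tau$, and $\Phi_r$ is the normal part of a combination of time translation and rotations. The drift $\tau\Phi_r$ does not deform the string. It occurs, as for a circular orbit, because neighboring stationary solutions have slightly different angular velocities.

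\bigskip

We begin with Minkowski spacetime,
\begin{equation}
 ds^2=-dt^2+\sum_i|dZ_i|^2+d\chi^2,\qquad Z_i=\rho_ie^{i\phi_i}.
\label{flat}
\end{equation}
We write $n=D-1$ and $d=D-3$. There are $N=\lfloor n/2\rfloor$ planes, and $\chi$ is present only for even $D$. Consider the worldsheet
\begin{equation}
 t=\kappa\tau,\qquad \rho_i=\text{const},\qquad \phi_i=\omega_i\tau+m_i\sigma,\qquad \chi=0,
\label{ansatz}
\end{equation}
with $\sigma\sim\sigma+2\pi$ and integer winding numbers $m_i$. It is tangent to the Killing vectors $\eta=\partial_\tau$ and $\xi=\partial_\sigma$. We use the conformal gauge Lagrangian
\begin{equation}
 {\cal L}_c=g_{MN}(\dot X^M\dot X^N-X'^MX'^N).
\end{equation}
Suppose that a metric is independent of $t,\phi_i$ and is invariant under $(t,\phi_i)\to-(t,\phi_i)$ and under $\chi\to-\chi$. Then \eqref{ansatz} solves the Nambu-Goto equation in conformal gauge precisely when
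\begin{equation}
 \partial_{\rho_i}(\eta\cdot\eta-\xi\cdot\xi)=0,\qquad \eta\cdot\eta+\xi\cdot\xi=0,\qquad \eta\cdot\xi=0 .
\label{eom}
\end{equation}
In the metric \eqref{flat} these conditions are met by
\begin{equation}
 \omega_i=|m_i|,\qquad \kappa^2=2\sum_i\rho_i^2m_i^2,\qquad \sum_i\rho_i^2m_i|m_i|=0 .
\label{flatsol}
\end{equation}
We allow one winding number to vanish and label that plane by $i=0$. The center of mass of the loop then sits at the distance $\rho_0$ from the origin. This freedom, which requires $N\geq3$, is the key to (A).

Next we put a Myers-Perry black hole at the origin. With $D=2N+1+e$ and $e=0$ or $1$, the metric is
\begin{align}
 ds^2=&-dt^2+\sum_i(r^2+a_i^2)(d\mu_i^2+\mu_i^2d\phi_i^2)+e\,r^2d\mu_*^2\nonumber\\
 &+\frac{2M}{\cal U}\Big(dt-\sum_ia_i\mu_i^2d\phi_i\Big)^2+\frac{{\cal U}\,dr^2}{{\cal V}-2M},
\end{align}
where $\sum_i\mu_i^2+e\mu_*^2=1$ and
\begin{equation}
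 {\cal V}=r^{e-2}\prod_i(r^2+a_i^2),\qquad {\cal U}={\cal V}\Big(1-\sum_i\frac{a_i^2\mu_i^2}{r^2+a_i^2}\Big).
\end{equation}
Set $\rho_i=\mu_i\sqrt{r^2+a_i^2}$ and $\chi=r\mu_*$, and measure lengths in units of a large radius $r_0$. Near the unit sphere the metric is \eqref{flat} plus $\epsilon\hat g$, where $\epsilon=2M/r_0^d$. The tensor $\hat g$ is smooth in the position, in $\epsilon$ and in $a_i/r_0$. At $\epsilon=a_i/r_0=0$ it equals $(dt^2+dr^2)/r^d$.

Take a solution of \eqref{flatsol} with $\sum\rho_i^2=1$, all $\rho_i>0$ and $m_0=0$. Write $\omega_i^2=m_i^2+\epsilon b_i$, and divide the first equation of \eqref{eom} by $\epsilon$. At $\epsilon=a_i/r_0=0$ it reads $\rho_i(2b_i-d\kappa^2)=0$, and the other two equations reduce to \eqref{flatsol}. We regard the $b_i$, $\kappa$ and one radius with $m_i\neq0$ as the unknowns. The Jacobian is triangular and nonsingular, and the equations are smooth in $\sqrt\epsilon$ and $a_i/r_0$. By the implicit function theorem, an exact stationary spiral exists for every large $r_0$. Its center of mass orbits with the small frequency $\nu:=\omega_0$, and as $r_0\to\infty$
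\begin{equation}
 \frac{\omega_i^2-m_i^2}{\nu^2}\to1,\qquad \frac{\nu^2}{\epsilon}\to\frac{d\kappa^2}{2}.
\label{limits}
\end{equation}

\bigskip

We now turn to perturbations. In a frame carried along by $\eta$ and $\xi$, the perturbation equations have constant coefficients, as they do for rigid circular strings on spheres \cite{ART}. The second variation of the Nambu-Goto action depends only on the normal displacement $\Phi$ \cite{Guven}. In an orthonormal normal frame of this kind it is proportional to
\begin{equation}
 {\cal L}^{(2)}_{NG}=|\dot\Phi+C_\tau\Phi|^2-|\Phi'+C_\sigma\Phi|^2-\Phi\cdot V\Phi ,
\label{LNG}
\end{equation}
with constant antisymmetric matrices $C_\tau,C_\sigma$ and a constant symmetric matrix $V$. We consider modes $e^{i(\Omega\tau+k\sigma)}$ with integer $k$, and put
\begin{equation}
 \Delta=\Omega^2-k^2 .
\end{equation}
The $\chi$ component decouples by reflection symmetry. The characteristic determinant of the other components is a real polynomial $F(\Omega,k)$ of degree $4N-2$ in $\Omega$, which we take to be monic.

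It is easier to compute $F$ from ${\cal L}_c$. Let $\gamma_{ab}$ be the induced metric in the coordinates $\tau\pm\sigma$. On the background $\gamma_{\pm\pm}=0$, so to second order
\begin{equation}
 \gamma_{+-}=-\sqrt{\gamma_{+-}^2-\gamma_{++}\gamma_{--}}+\frac{\delta\gamma_{++}\,\delta\gamma_{--}}{2\gamma_{+-}} .
\label{split}
\end{equation}
The left side is proportional to ${\cal L}_c$, and the first term on the right is the Nambu-Goto Lagrangian. If $v^\pm$ is the tangential displacement, then $\delta\gamma_{\pm\pm}$ equals $2\gamma_{+-}\partial_\pm v^\mp$ plus a constant linear form in $\Phi$. In Fourier space, the change of variables from $(v^\pm,\Phi)$ to $(\delta\gamma_{\pm\pm},\Phi)$ has a determinant proportional to $\Delta$, and it makes \eqref{split} block diagonal. Hence the Hermitian matrix ${\cal M}(\Omega,k)$ of ${\cal L}_c^{(2)}$, with $\chi$ omitted, satisfies
\begin{equation}
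 \det{\cal M}=\text{const}\times\Delta^2F .
\label{detM}
\end{equation}

In the non-rotating case $F$ can be found exactly at any radius. The metric is
\begin{equation}
 ds^2=-f\,dt^2+\sum_i|dZ_i|^2+d\chi^2+(f^{-1}-1)\,dr^2,\qquad f=1-\frac{2M}{r^d}.
\end{equation}
Commuting rotations can be block diagonalized together, and $\eta$ can be redefined so that the induced metric is conformal. Every stationary spiral therefore has the form \eqref{ansatz}, apart from a possible constant displacement along directions which are not rotated. That displacement must vanish, since nothing balances gravity along it. We count all unused directions among the $\chi$'s and choose units in which the string lies at $r=1$. With $c_i=\rho_i^2$ and $f_r=df/dr$, Eq.~\eqref{eom} becomes
\begin{equation}
 \omega_i^2-m_i^2=\nu^2:=\tfrac12\kappa^2f_r,\qquad \sum_ic_i\omega_im_i=0,\qquad f\kappa^2=K:=\sum_ic_i(\omega_i^2+m_i^2).
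\label{schw}
\end{equation}
We orient the planes so that $\omega_i>0$. It follows from \eqref{schw} that $f^{-1}-1=2\nu^2/(dK)$.

Write $\delta Z_i=(A_i+iB_i)e^{i\phi_i}$ and $A=\sum\rho_iA_i$. To second order,
\[
 \delta r=A+\tfrac12\Big(\sum|\delta Z_i|^2+\chi^2-A^2\Big).
\]
Using $f_{rr}=-(d+1)f_r$ and the notation $(\partial A)^2=\dot A^2-A'^2$, we obtain, up to total derivatives,
\begin{align}
 {\cal L}_c^{(2)}=&-f(\partial\delta t)^2-2\kappa f_rA\,\delta\dot t+(f^{-1}-1)(\partial A)^2+n\nu^2A^2+(\partial\chi)^2-\nu^2\chi^2\nonumber\\
 &+\sum_i\left[(\partial A_i)^2+(\partial B_i)^2+4A_i(\omega_i\dot B_i-m_iB_i')\right].
\end{align}
The $\chi$ modes are stable, with $\Omega^2=k^2+\nu^2$. Eliminating $\delta t$ and the $B_i$ leaves the matrix $({\cal D}_i\delta_{ij}+W\rho_i\rho_j)/\Delta$, where
\begin{align}
 {\cal D}_i&=\Delta^2-4(\omega_i\Omega-m_ik)^2=\prod_\pm\left[(\Omega\pm\omega_i)^2-(k\pm m_i)^2-\nu^2\right],\label{Di}\\
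 W&=\nu^2\left(\frac{2\Delta^2}{dK}+n\Delta+\frac{4\nu^2\Omega^2}{K}\right).
\end{align}
This is a rank-one perturbation of a diagonal matrix, so \eqref{detM} gives
\begin{equation}
 F=\frac f\Delta\Big(\prod_i{\cal D}_i\Big)\Big(1+W\sum_i\frac{c_i}{{\cal D}_i}\Big).
\label{F}
\end{equation}

As a first application, set $k=0$. The last factor of \eqref{F} is positive for $\Omega^2\to-\infty$. There is thus a growing mode unless
\[
 \nu^2\Big(n+\frac{4\nu^2}{K}\Big)\sum_i\frac{c_i}{4\omega_i^2}\leq1 .
\]
Since $\sum c_i/\omega_i^2\geq1/\sum c_i\omega_i^2=2/(K+\nu^2)$, this requires $2K^2-dK\nu^2-4\nu^4\geq0$. In arbitrary units, a spiral without growing modes must therefore obey
\begin{equation}
 \frac{r^d}{2M}\geq1+\frac d8\left(d+\sqrt{d^2+32}\right).
\end{equation}
For $D=5$ this is $r^2\geq6M$, the innermost radius found for Hopf loops in \cite{II}.

\bigskip

We are now ready to prove (A). Let $D\geq7$ and $L=N-2\geq1$. We give $L$ planes the positive winding numbers in a set $I$, one plane the winding number $-R$, and one plane the winding number $0$. Our choice is
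\begin{equation}
 \begin{array}{lll}
 D=7: & I=\{1\}, & R=2,\\
 D=8: & I=\{3\}, & R=4,\\
 D\geq9:\quad & I=\{1,\dots,L\},\quad & R=\lceil\sqrt{S_1}\,\rceil,
 \end{array}
 \qquad S_1:=\sum_{m\in I}m^2 .
\label{choice}
\end{equation}
We specify the limiting radii by $\beta_i=n\rho_i^2/2$, so that $\sum\beta_i=n/2$. All planes in $I$ are given the same value $\beta$. With $S=\beta S_1$, Eq.~\eqref{flatsol} then fixes
\begin{equation}
 \beta_R=\frac S{R^2},\qquad \beta_0=2+\frac e2+L(1-\beta)-\beta_R ,
\end{equation}
and $K\to8S/n$. We take $\beta<1$ irrational and sufficiently close to $1$. Then, for all $m\in I$,
\begin{equation}
 \beta_R<1,\qquad 0<\beta_0<2,\qquad R>m,\qquad \beta_RR\neq\beta m,\qquad dS\neq mR .
\label{cond}
\end{equation}

To see this, note that $S_1/R^2$ is $1/4$ for $D=7$, $9/16$ for $D=8$ and $5/9$ for $L=2$. For $L\geq3$ it lies between $(R-1)^2/R^2\geq9/16$ and $1$. This gives the first two conditions, and the third is immediate. The fourth says that $S_1/R\notin I$. This ratio is $1/2$ for $D=7$, $9/4$ for $D=8$, $5/3$ for $L=2$ and $7/2$ for $L=3$. For $L\geq4$ it exceeds $\sqrt{S_1}-1\geq L$. The last condition holds because $\beta$ is irrational.

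Short wavelengths cause no trouble. By \eqref{LNG}, each Fourier mode conserves
\begin{equation}
 |\dot\Phi|^2+|(ik+C_\sigma)\Phi|^2-|C_\tau\Phi|^2+\Phi^\dagger V\Phi .
\label{energy}
\end{equation}
The matrices converge to their flat values as $r_0\to\infty$. So there is a $k_0$, independent of large $r_0$, such that \eqref{energy} is uniformly comparable to $|\dot\Phi|^2+k^2|\Phi|^2$ for $|k|>k_0$. By reality, only the finitely many values $0\leq k\leq k_0$ remain. For each of them we study the limit $\nu\to0$.

In this limit the spins drop out. In the variables $\delta t$ and $A_i\pm iB_i$, suitably normalized,
\begin{equation}
 {\cal M}=\text{diag}\left(-\Delta,\ (\Omega\pm\omega_i)^2-(k\pm m_i)^2\right)+\nu^2{\cal B}(\Omega,k),
\end{equation}
and the limit of ${\cal B}$ does not depend on the $a_i$. Below we approach a root of the flat problem at the rate $\nu s$ or $\nu^2s$, with $s$ a new variable. In each such scaling, divide every row of ${\cal M}$ by the order $1$, $\nu$ or $\nu^2$ of its diagonal entry, using $\nu^2$ if the order is higher. By \eqref{limits}, the resulting matrix converges to a limit independent of the $a_i$. The total power of $\nu$ removed is that of $\Delta^2$ times the power displayed with $F$ in each formula below. We may therefore compute the limits from \eqref{F}.

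We write $\to$ for convergence of polynomials in $s$, up to a nonzero constant factor. A simple real zero of the limit yields a simple zero of $F$ for small $\nu$, and that zero is real because $F$ is real. The decoupled $\chi$ modes have $\Omega^2=k^2(1+o(1))+\nu^2(1+o(1))>0$, so we need not consider them further.

First let $k=0$. Given a solution $\Phi(\tau)$, we can choose $v^\pm(\tau)$ so that $\delta\gamma_{\pm\pm}=0$. By \eqref{split} we then have a solution for ${\cal L}_c^{(2)}$. The momenta conjugate to $t$ and $\phi_i$ are conserved. Eliminating these coordinates gives
\[
 \delta\ddot\rho+{\cal W}\,\delta\rho=\text{const},
\]
where ${\cal W}$ is self-adjoint with respect to the positive radial metric, and $F=\Omega^{2N-2}\det(\Omega^2-{\cal W})$. By \eqref{F}, $N-1$ eigenvalues of ${\cal W}$ tend to the values $4m_i^2>0$. The last one is found from
\begin{equation}
 \nu^{-2N}F(\nu s,0)\to s^{2N-2}(s^2-4+2\beta_0),
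\label{epi}
\end{equation}
and it is positive because $\beta_0<2$. Thus the radii oscillate, while $\delta t$ and $\delta\phi_i$ are bounded up to a linear drift, as required.

Now let $k\geq1$. We show that all roots of $F$ are real and simple for small $\nu$, which implies that the mode is bounded. At $\nu=0$,
\begin{equation}
 F=(\Omega-k)^{2L+1}(\Omega+k)^3\left[(\Omega-k)^2-4R^2\right]\prod_{m\in I}\left[(\Omega+k)^2-4m^2\right].
\end{equation}
Simple roots stay real and simple. Since $R>m$, the only multiple roots are the following:
\begin{itemize}
\item[(i)] $\Omega=k-2R$, of multiplicity $2$, when $k=R\pm m$ with $m\in I$;
\item[(ii)] $\Omega=k$, of multiplicity $2L+1$, or $2L+2$ when $k\in I$;
\item[(iii)] $\Omega=-k$, of multiplicity $3$, or $4$ when $k=R$.
\end{itemize}

In case (i), put $\Omega=\pm\omega_m-\omega_R+\nu^2s$. To leading order,
\begin{gather*}
 \Delta=\mp4mR,\qquad {\cal D}_m=-4R\Delta\nu^2s,\qquad {\cal D}_R=\pm4m\Delta\nu^2s,\\
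 W=n\nu^2\Delta\Big(1\mp\frac{mR}{dS}\Big).
\end{gather*}
Hence
\begin{equation}
 \nu^{-4}F\to s\left[s+\Big(1\mp\frac{mR}{dS}\Big)\frac{\pm\beta_RR-\beta m}{2mR}\right].
\end{equation}
The two zeros are real, and they are distinct by \eqref{cond}.

In case (ii), the roots separate on two scales. For $\Omega=k+\nu s$ we have, to leading order, $\Delta=2k\nu s$, $W=2nk\nu^3s$ and ${\cal D}_0=4k^2\nu^2(s^2-1)$. For $m\in I$ we have ${\cal D}_m=4(k^2-m^2)\nu^2s^2$ if $m\neq k$, and ${\cal D}_m=4k\nu^3s(s^2-1)$ if $m=k$. Therefore
\begin{equation}
 \begin{array}{ll}
 \nu^{-2L-1}F\to s^{2L-1}(s^2-1), & k\notin I,\\[2pt]
 \nu^{-2L-2}F\to s^{2L-2}(s^2-1)(s^2-1+\beta),\qquad & k\in I .
 \end{array}
\label{scale1}
\end{equation}
The nonzero roots are real and simple because $0<\beta<1$.

To resolve the remaining roots, put $\Omega=k+\nu^2ks/2$ and
\begin{equation}
 \lambda_m=m(k-m),\qquad m\in I\cup(-I).
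\end{equation}
To leading order we now have $\Delta=\nu^2k^2s$, ${\cal D}_0=-4k^2\nu^2$ and
\[
 W=n\nu^4k^2\Big(s+\frac1{2S}\Big),\qquad {\cal D}_m=-\frac{\nu^4k^2}{m^2}(1-\lambda_ms)(1-\lambda_{-m}s).
\]
It follows that $\nu^{-4L}F\to\Psi(s)$, where $\Psi$ is the polynomial
\begin{equation}
 \Psi(s)=\frac1s\prod_{m\in I\cup(-I)}(1-\lambda_ms)\left[1-\Big(2s+\frac1S\Big)\sum_{m\in I}\frac{\beta m^2}{(1-\lambda_ms)(1-\lambda_{-m}s)}\right].
\end{equation}
We must show that $\Psi$ has $2L-1$ simple real zeros if $k\notin I$, and $2L-2$ if $k\in I$.

For a single plane, $I=\{m\}$, we find
\begin{equation}
 \Psi=2m^2(1-\beta)+m^2(m^2-k^2)s ,
\end{equation}
and the claim is evident. This also settles case (iii). Indeed, \eqref{F} is unchanged by $(\Omega,m_i)\to(-\Omega,-m_i)$, which turns (iii) into (ii) with $I$ replaced by $\{R\}$ and $\beta$ by $\beta_R<1$. The proof of (A) is thus complete for $D=7$ and $8$.

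For $I=\{1,\dots,L\}$ with $L\geq2$, we put $s=1/\lambda$. Partial fractions give
\begin{align}
 \lambda^{2L-1}\Psi(1/\lambda)&=-\frac{\lambda(\lambda+2S)}{2S}\,H(\lambda)\prod_{0<|m|\leq L}(\lambda-\lambda_m),\label{PsiH}\\
 H(\lambda)&=\frac\beta k\sum_{0<|m|\leq L}\frac m{\lambda-\lambda_m}-\frac1\lambda+\frac1{\lambda+2S}.
\end{align}
At infinity, $H\sim4\big(S^2-\beta\sum_{m\in I}m^4\big)\lambda^{-3}$, and the coefficient is positive for $\beta$ near $1$. So \eqref{PsiH} has degree $2L-1$, and if $H$ has $J$ distinct poles, it has $J-3$ zeros.

These zeros are all real and simple whenever the residues, taken in the order of the poles, change sign at most three times. For then at least $J-4$ intervals lie between adjacent poles with residues of equal sign. Each such interval contains an odd number of zeros, and hence exactly one. At most one zero is left over, and it must be real and simple as well.

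Two of the $\lambda_m$ coincide only when their indices add up to $k$. The residues of $H$ are therefore as follows:
\begin{equation}
 \begin{array}{ll}
 \text{at }\lambda_m>0: & \text{positive},\\
 \text{at }\lambda=0: & \beta-1\ \text{ if }k\leq L,\qquad -1\ \text{ if }k>L,\\
 \text{at }\lambda=-j(j+k),\ 1\leq j\leq L:\quad & \beta\ \text{ if }j\leq L-k,\qquad -\beta j/k\ \text{ otherwise},\\
 \text{at }\lambda=-2S: & 1 .
 \end{array}
\end{equation}
The last pole is distinct from the others because $S$ is irrational. If $k\geq L$, the signs in order of decreasing $\lambda$ are $(+\cdots+)(-\cdots-)$ with one extra $+$ inserted. There are at most three changes, as desired.

If $k<L$, we first set $\beta=1$. The pole at $0$ disappears, and $-2S$ is distinct from the other poles since $2S_1>L(2L-1)$. The same sign pattern results, so all zeros of $H$ are real and simple. Moreover,
\begin{equation}
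 -H(0)=\frac1k\sum_{j=1}^k\frac{2L+1}{L(L+1)-j(j-1)}-\frac1{k^2}-\frac3{L(L+1)(2L+1)},
\end{equation}
and this never vanishes. If $2k^2\leq L$, each summand is less than $2/L\leq1/k^2$, so the right side is negative. If $2k^2\geq L+1$, the right side is at least
\[
 \frac{2L+1}{L(L+1)}-\frac2{L+1}-\frac3{L(L+1)(2L+1)}=\frac{2L-2}{L(L+1)(2L+1)}>0 .
\]
Thus $\lambda H(\lambda)$ has only simple real zeros at $\beta=1$. Its numerator has fixed degree and depends continuously on $\beta$. The same is therefore true for $\beta$ near $1$, for each of the finitely many $k<L$.

The other zeros of \eqref{PsiH} lie at the double zeros of the polynomial multiplying $H$. They are real, and they are simple because $H$ has a simple pole there. The point $\lambda=0$ is among them exactly when $k\in I$. Hence $\Psi$ has the required number of simple real zeros, and (A) is proved.

\bigskip

To prove (B), we return to the non-rotating metric with $d=2$ or $3$. By \eqref{schw}, a spiral needs two planes with winding numbers of opposite sign. We may assume $0<m_1\leq-m_2$. We show that either $k=0$ or $k=m_1$ has a non-real frequency. Such frequencies come in conjugate pairs, so one of them gives a growing mode.

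Since \eqref{F} is homogeneous, we measure $\Omega,k,\omega_i,m_i$ in units of $\nu$. Define
\[
 z=(\omega_1+m_1)^2,\qquad w=(\omega_2-m_2)^2,\qquad 1<z\leq w .
\]
Eq.~\eqref{schw} reads $c_1z+c_2/w=c_1/z+c_2w=K$, with $c_1+c_2=1$. This gives
\begin{equation}
 K=\frac{zw+1}{z+w}.
\end{equation}
We also introduce
\begin{equation}
 P=\frac{(z-1)^2}z=4m_1^2,\quad Q=\frac{(w-1)^2}w,\quad T=\frac{(z+w)^2}{zw},\quad G=\frac{Kw}z,\quad h=\frac{K^2-1}{K+2/d}.
\end{equation}
These quantities satisfy
\begin{equation}
 KT=P+Q+4,\qquad PQ=(K-1)^2T,\qquad 1+\frac P2\leq K<z<P+2 .
\label{rel}
\end{equation}
The difference $\delta:=h-(K-1)$ is $0$ for $d=2$, and is $\frac13-\frac5{9K+6}\in(0,\frac13)$ for $d=3$.

With $p=\Omega+k$ and $q=\Omega-k$, we have $f=K/(K+2/d)$ and
\begin{gather*}
 {\cal D}_1=\Delta(\Delta-2)-\frac{p^2}z-zq^2,\qquad {\cal D}_2=\Delta(\Delta-2)-wp^2-\frac{q^2}w,\\
 c_1{\cal D}_2+c_2{\cal D}_1=\Delta(\Delta-2)-Gp^2-\frac{K^2}Gq^2,\\
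 KW=\Big(K+\frac2d\Big)\Delta(\Delta+d)-K\Delta(\Delta-2)+p^2+q^2 .
\end{gather*}
The terms in $p^4$ and $q^4$ cancel in \eqref{F}, which becomes
\begin{equation}
 F=\Delta(\Delta-2)(\Delta+d)+hKT\Delta-h(\Delta-2)(p^2+q^2)-(\Delta+d)\Big(Gp^2+\frac{K^2}Gq^2\Big).
\label{F2}
\end{equation}
As a check, for $d=2$, $z=w$ and $k=m_1$ this is $\Delta^3-2(P+1)\Delta^2+(P-8)\Delta-2P$. As $P\to\infty$ two of its roots tend to $(1\pm i\sqrt{15})/4$, in agreement with the growth rate found in \cite{HI}.

For $k=0$, $F/\Omega^2$ is a monic quadratic in $\Omega^2$ with constant term
\begin{equation}
 \Lambda=(h-d)KT+4h+2d(K-1)=(h-d)K(T-4)+2(K+1)(2h-d).
\label{Lambda}
\end{equation}
If $\Lambda<0$, it has a negative root and the spiral is unstable. We assume from now on that $\Lambda\geq0$, and claim that
\begin{equation}
 h\geq\frac d2,\qquad P\geq\frac d2 .
\label{bounds}
\end{equation}
The first bound follows from the second form of $\Lambda$, since $T\geq4$. It implies $K\geq2$, because $h\leq d(K-1)/2$.

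For the second bound, use \eqref{rel} to write
\begin{equation}
 \frac{(P+4)\Lambda}{KT}=(h-d)(P+4)+\big[4h+2d(K-1)\big]\left[1-\frac{(K-1)^2}{KP}\right].
\label{E}
\end{equation}
The last bracket equals $(P+4)/(KT)$ and is positive. Suppose that $P<d/2$. At fixed $K$, the right side of \eqref{E} increases with $P$ on $(0,d/2]$, since its derivative is at least $8/d-d/2>0$. It is therefore smaller than its value at $P=d/2$.

To bound that value, put $x=K-2$ and use $(K-1)^2/K\geq\frac12+\frac34x$. For $d=3$ we also have $K<7/2$, so that $h<x+\frac65$. The value is then at most
\begin{equation}
 \begin{array}{ll}
 5(x-1)+8(x+1)\left(\frac12-\frac34x\right)=-1+3x-6x^2, & d=2,\\[4pt]
 \frac{11}2\left(x-\frac95\right)+\left(10x+\frac{54}5\right)\left(\frac23-\frac x2\right)=-\frac{27}{10}+\frac{203}{30}x-5x^2,\qquad & d=3 .
 \end{array}
\end{equation}
Both quadratics have negative discriminants and are negative everywhere. This contradicts $\Lambda\geq0$ and proves \eqref{bounds}.

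Now take $k=m_1$ and put $q=\sqrt P\,y$, so that $p=\sqrt P(1+y)$ and $\Delta=Py(1+y)$. Then $-F/P=g_0+g_1y+g_2y^2+\cdots$ is a sextic in $y$, with
\begin{align}
 g_0&=dG-2h,\\
 g_1&=(P+2d)G+2d-h(Q+8),\label{g1}\\
 g_2&=g_1+(2P-d)G+(2h-d+2)P+dK^2/G .\label{g2}
\end{align}
If all its roots were real, Newton's inequality \cite{HLP} would give $g_1^2\geq\frac{12}5g_0g_2$. We show instead that
\begin{equation}
 g_2>0,\qquad g_0>0,\qquad g_1^2\leq\tfrac94\,g_0g_2 .
\label{goal}
\end{equation}

Let $u=G-K\geq0$. From $h\leq d(K-1)/2$ we get $g_0\geq d(1+u)$. Direct substitution gives
\begin{equation}
 PG-(K-1)Q=P+\theta u,\qquad \theta=(z-1)\left[\frac1w-\frac1z+\frac{2(w-1)}{w(zw+1)}\right].
\end{equation}
Since $1<z\leq w$, we have $-1<\theta<2(w-1)/w^2\leq\frac12$. Eq.~\eqref{g1} becomes
\begin{equation}
 g_1=P+\theta u-\delta Q+2dG+2d-8h .
\label{g1b}
\end{equation}

Suppose first that $g_1\geq0$. Using $P\leq2h$ and $2h\geq d$ in \eqref{g1b}, we find
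\[
 g_1\leq2g_0+\frac u2+d\leq\frac94g_0+\frac34d\leq3g_0 .
\]
Hence $g_1\big(g_1-\frac94g_0\big)\leq\frac94dg_0$. On the other hand, \eqref{bounds} and \eqref{g2} give $g_2\geq g_1+d$. Together these prove \eqref{goal}.

Suppose next that $\Gamma:=-g_1>0$. Since $KT=G+2K+K^2/G\leq4K+u$, Eq.~\eqref{rel} gives $Q\leq4(K-1)+u$. Then \eqref{g1b} yields, for $d=2$ and $3$,
\[
 \Gamma\leq(8+4\delta-2d)(K-1)+8\delta-4d+(1+\delta-2d)u-P\leq4K-12-P .
\]
With $K<P+2$, this implies $P>(\Gamma+4)/3$ and $K>(\Gamma+10)/3$. Using $G\geq K$, $h\geq K-1$ and $2P\geq d$ in \eqref{g2}, we obtain
\[
 g_2\geq4PK-3(P+K)-\Gamma>\frac49\Big(\Gamma+\frac74\Big)\Big(\Gamma+\frac{31}4\Big)-\frac94-\Gamma>\frac49\Gamma^2 .
\]
Since $g_0\geq2$, Eq.~\eqref{goal} holds again. The mode $k=m_1$ therefore has a non-real frequency, and (B) is proved.

\bigskip

The appearance of the critical dimension seven has a simple interpretation. Far from the hole, \eqref{scale1} shows that the loop can be displaced along a wound plane with squared frequency $\nu^2(1-\beta_i)$. The sum rule $\sum\beta_i=n/2\geq N$ forbids $\beta_i<1$ in all planes. This is a form of Earnshaw's theorem: the loop is trying to sit at the minimum of a harmonic potential. In the unwound plane the center of mass is in orbit, and \eqref{epi} relaxes the condition to $\beta_0<2$. Two planes are needed to support the string against its tension, so a third plane for the orbit first becomes available in $D=7$.

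The simplest stable solution is easy to describe. In $D=7$ the winding numbers are $(1,-2,0)$, and the limiting squared radii are in the ratio
\[
 \beta:\frac\beta4:3-\frac{5\beta}4 .
\]
Conditions \eqref{cond}, which are all that we used for $L=1$, hold for every $\beta$ in $(4/5,1)$. An example is the ratio $8:2:17$.

Several questions remain open. Our proof of (A) gives no explicit value for the radius beyond which the spirals are stable, and it would be interesting to find the innermost fully stable spiral from \eqref{F}. Statement (B) concerns non-rotating holes, and we have not decided whether rotation can stabilize a spiral in five or six dimensions. Nonlinear stability, and the slow evolution of the stable spirals through gravitational radiation, lie beyond the linear test string analysis given here.

\end{document}
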